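# Proof of a resistive transition without glass order in a three-dimensional XY spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-temperature phase-coherence transition is proved for a three-dimensional XY spin glass with independent, zero-mean, nearest-neighbor couplings, either Gaussian or bimodal. The couplings have unit variance on a periodic subgraph of the cubic lattice and are weak or absent elsewhere. Under driven Monte Carlo dynamics, the linear resistivity is bounded below at high temperature and is exponentially small in the linear size over an interval of lower temperatures. The coherent phase has positive stiffness and long-range order in twice the phase angle, but it has neither spin-glass nor chiral-glass order. Consequences for resistivity scaling and for π-junction superconductors are discussed.

---

Whether a short-range XY spin glass in three dimensions becomes phase coherent at a positive temperature is a long-standing question. Frustration offers two kinds of order, freezing of the spins and freezing of the chiralities, and their relation is still debated. The model also describes a granular superconductor with randomly placed π junctions. Phase coherence then appears as a vanishing linear resistivity, which has commonly been read as a signature of spin-glass order.

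Wengel and Young observed a resistive transition for bimodal couplings [1]. Granato introduced a driven Monte Carlo (MC) dynamics in the phase representation and estimated $T_c=0.335(15)$ for Gaussian couplings, using sizes up to $12^3$ [2]. In agreement with Lee and Young [3], he argued for a single spin and chiral transition. Chen reached a similar conclusion on a $64^3$ lattice [4]. Larger equilibrium studies are divided: Ref. [5] found no evidence that spins and chiralities decouple, whereas Ref. [6] found two transitions. All of this evidence is numerical.

Proofs of continuous symmetry breaking cover uniform ferromagnets [7], disordered ferromagnets [8], and models with a strong ferromagnetic bias on the Nishimori line [9]. For symmetric couplings, Ising spin-glass order has recently been proved on the hierarchical Migdal–Kadanoff lattice [10]. We know of no earlier proof of a resistive transition in a short-range three-dimensional XY spin glass with zero-mean couplings.

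Here we give such a proof for the Hamiltonian of Ref. [2] with a periodically modulated coupling variance. We also prove that both glass order parameters vanish in the resulting superconducting phase. The modulation is essential to the argument: we do not settle the case of uniform variance, and we obtain no critical exponents.

Several ingredients have precedents. Alternating 0 and π facets generate a second Josephson harmonic [11], frustrated rhombi transmit pairs of Cooper pairs [12], and charge-$4e$ order has been proposed for disordered pair-density waves [13]. Sorting defects by scale follows Refs. [14,15]. Recovering convexity by partial integration is an idea of Ref. [16], and the Langevin coupling comes from Ref. [17]. The main new step is Lemma 2, which preserves convexity on all scales in the presence of vortices and arbitrarily strong frustrating defects.

We work on a periodic cubic lattice of side $aL$, with $a=4M$ and $\Omega=(aL)^3$ sites. The $N=L^3$ sites whose coordinates are multiples of $a$ are called *hubs*. Fix $n<M/2$. Each hub $x$ is joined to $x+ae_\mu$ by a *link* with three parts in series:

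- a straight wire of $M$ bonds from $x$ to $x+Me_\mu$;
- a grid of $n$ tracks $\{x+re_\mu+2je_{\mu+1}:M\le r\le 3M\}$, $0\le j<n$, joined by straight crossbars at $r=M,2M,3M$, with direction indices taken modulo 3;
- a straight wire from $x+3Me_\mu$ to $x+4Me_\mu$.

Each half of the grid thus contains $n$ parallel wires of $M$ bonds. Different links meet only at hubs. The Hamiltonian is

$$
H=-\sum_{i,\mu}J_{i\mu}\cos(\theta_{i+e_\mu}-\theta_i+u_\mu)-I\,\Omega\,u_1, \tag{1}
$$

where $u$ is the fluctuating twist and $I$ is the current density. The couplings are independent. On the links they are standard Gaussian or, in the bimodal model, $\pm1$ with equal probability. On all other bonds they have the same law multiplied by $\alpha\in[0,1]$. The choice $\alpha=1$ gives the model of Ref. [2], while $\alpha=0$ gives identically distributed couplings on a periodic subgraph of the cubic lattice.

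Each $\theta_i$ and $u_\mu$ attempts a Metropolis move at unit rate, at temperature $T=1/\beta$. Phase increments are uniform in a fixed symmetric interval. Twist increments are uniform in $[-\Delta,\Delta]$ with $\Delta=\Omega^{-1/2}$, so that uncoupled phases have a resistivity of order one. The electric field $E$ is the stationary drift of $u_1$, and $\rho_L=\lim_{I\downarrow0}E/I$.

Let $Z(u)$ be the partition function at fixed twist and $I=0$, and let $\Upsilon=-(T/\Omega)\,\partial_{u_1}^2\ln Z(0)$ be the helicity modulus. Thermal averages at $u=0$ are written $\langle\cdot\rangle$, and disorder averages $[\cdot]$. Positive constants $c,C$ never depend on $L$.

**Theorem.** *For either coupling distribution the following hold for large $L$.*

*(a) There is $T_h<\infty$ such that $[\rho_L]\ge c$ for $T\ge T_h$ and any $n,M,\alpha$. In this range $[|\langle\cos2(\theta_i-\theta_j)\rangle|]$ decays exponentially.*

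*(b) There are $n$, $M$, $\alpha_0>0$ and $0<T_1<T_2$ such that, for $\alpha\le\alpha_0$ and $T_1\le T\le T_2$,*

$$
\rho_L\le e^{-cL},\qquad \Upsilon\ge c,\qquad \Big\langle\Big|N^{-1}\sum_{\text{hubs }x}e^{2i\theta_x}\Big|^2\Big\rangle\ge\frac12, \tag{2}
$$

*except on a set of couplings whose probability decays faster than every power of $L$.*

*(c) For the parameters in (b),*

$$
[\langle\cos(\theta_i-\theta_j)\rangle^2]\le Ce^{-c|i-j|},\qquad \lim_{L\to\infty}\Omega^{-2}\sum_{i,j}[\langle\kappa_i\kappa_j\rangle^2]=0. \tag{3}
$$

*Here $\kappa_i$ is any function of the spins within a fixed distance of $i$ that is bounded by one, invariant under rotations and odd under $\theta\to-\theta$. It may depend on the couplings, so the usual chirality is included.*

Since $\rho_L\le\beta/6$ by Eq. (4) below, the resistive transition temperature $T_c=\sup\{T:[\rho_L]\to0\}$ satisfies $0<T_2\le T_c\le T_h<\infty$.

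We first derive the standard variational form of the resistivity. Let $\mathcal E(g)$ be the Dirichlet form of the undriven dynamics, that is, half the equilibrium mean of the squared jumps of $g$ per unit time. Then

$$
\rho_L=\beta\Omega\,\min_f\mathcal E(u_1+f), \tag{4}
$$

where $f$ ranges over bounded functions that are $2\pi$-periodic in all variables.

Indeed, modulo $2\pi$ the process satisfies Doeblin's condition. Its stationary law $\mu_I$ is therefore continuous in $I$ in total variation, and some $g=u_1+f$ is annihilated by the undriven generator $\mathcal L_0$. Hence $E=\mu_I((\mathcal L_I-\mathcal L_0)g)$. The jump rates obey

$$
\mu_0(x)r_I(x,y)=\mu_0(y)r_I(y,x)\,e^{\beta I\Omega(u_1(y)-u_1(x))}.
$$

Taking right derivatives at $I=0$ and symmetrizing gives $\rho_L=\beta\Omega\,\mathcal E(u_1,g)$. Since $g$ is $\mathcal E$-orthogonal to periodic functions, Eq. (4) follows.

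*Proof of (a).* For a bond $b$, put $x_b=\beta|J_b|$ and write its Boltzmann factor as $e^{-2x_b}+w_b$. For $x_b>0$,

$$
\max w_b/\min w_b\le3e^{2x_b},\qquad |w_b'|/w_b\le e^{3x_b}.
$$

Expand the product over bonds, and let $\omega$ be the set on which $w_b$ is chosen. Given $(\theta,u)$, bonds belong to $\omega$ independently, with probabilities at most $1-e^{-3x_b}$.

For a component $Y$ of $\omega$, put $B_Y=\prod_{b\in Y}6e^{5x_b}$. There are at most $\Omega C^s$ connected sets of $s$ bonds. For small $\beta$, the joint thermal and disorder mean of $\sum_{|Y|=s}B_Y^3$ is therefore at most $\Omega\,10^{-s}$. This proves the decay of correlations, because distinct components rotate independently. It also shows that, with probability at least $1/2$, no component winds around the torus and $\sum_YB_Y^3\le\Omega$.

Fix such an $\omega$. The twist can be gauged away in each component. Thus $u$ is uniform, and the conditional density $p_u(\theta)$ factorizes over components. For $u'=u+\delta e_1$ with $|\delta|\le\Delta$,

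$$
p_u/p_{u'}=\prod_Y(1+h_Y),\qquad |h_Y|\le|\delta|B_Y.
$$

Under $p_{u'}$ the $h_Y$ are independent and centered, so every partial product has second moment at most $e$.

For $g=u_1+f$, let $\bar g(u)=\int p_u\,g$. Then

$$
\bar g(u')-\bar g(u)=\int p_u\,\{g(\cdot,u')-g(\cdot,u)\}+\int(p_{u'}-p_u)\,g(\cdot,u'). \tag{5}
$$

By Cauchy–Schwarz, the square of the first term is at most $(1+e)\int\min(p_u,p_{u'})\{g(\cdot,u')-g(\cdot,u)\}^2$.

For the second term, let $\mathcal E_Y$ be the Metropolis form of the phases in $Y$ under $p_{u'}$. Comparison with the uniform measure bounds the mean conditional variance of $g$ in these phases by $CB_Y\mathcal E_Y(g)$. Telescoping $\prod(1+h_Y)-1$ and using that $h_Y$ is centered, we bound the square of the second term by

$$
C\Big(\sum_Y|\delta|B_Y^{3/2}\mathcal E_Y(g)^{1/2}\Big)^2\le C\sum_Y\mathcal E_Y(g).
$$

The left side of Eq. (5) has mean $\delta$ over $u$. Averaging its square over $u$ and $\delta$ gives $\Delta^2\le C\mathcal E_\omega(g)$, where $\mathcal E_\omega$ is the Metropolis form of the measure conditioned on $\omega$.

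A minimum of sums is at least the sum of the minima, so $\mathcal E$ dominates the average of $\mathcal E_\omega$. Equation (4) now gives $[\rho_L]\ge c$. ∎

At low temperature we begin with a single link $e$. Let $W_e(\phi)$ be its partition function when its hubs differ in phase by $\phi$. This function is positive and even. We compare it with the $\pi$-periodic Villain weight

$$
V(\phi)=\sum_{j\in\mathbb Z}e^{-K(\phi+\pi j)^2/2}.
$$

**Lemma 1.** *For any $K,\epsilon>0$ there are $n$, $M$ and an interval $[T_1,T_2]$, with $0<T_1<T_2$, on which*

$$
W_e=c_e(V+R_e),\qquad 0\le R_e\le\epsilon_e,\qquad[\epsilon_e]<\epsilon.
$$

*The numbers $c_e$ and $\epsilon_e$ depend on the couplings of that link only.*

*Proof.* Take $\beta=2KM$ for bimodal couplings and $\beta=2K\sqrt{2/\pi}\,M\ln M$ for Gaussian couplings. For one wire, put $s=\sum_bx_b^{-1}$. As $M\to\infty$, we have $s\to1/(2K)$ and $\max_bx_b^{-1}\to0$ in probability. In the Gaussian case this is the weak law for the tail $\Pr(|J|^{-1}>y)\sim\sqrt{2/\pi}/y$.

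Apart from a shift by $0$ or $\pi$, fixed by the product of its signs, the wire's phase difference has a density $p$ with Fourier coefficients

$$
\hat p(k)=\prod_b I_k(x_b)/I_0(x_b).
$$

These tend to $e^{-k^2/4K}$. The Bessel bound $I_{j+1}(x)/I_j(x)\le x/(x+j+\frac12)$ for $j\ge0$ [18] gives $\hat p(k)\le(1+sk^2/2)^{-1}$. Hence $p$ converges uniformly, in probability, to the wrapped Gaussian density $\gamma$ of variance $1/(2K)$.

At fixed $n$, the finitely many crossbar bonds lock at $0$ or $\pi$ as $M\to\infty$. The two halves of the grid then contribute independent phase differences, with densities proportional to

$$
\gamma(\phi)^{n_+}\gamma(\phi+\pi)^{n-n_+},
$$

where each $n_+$ is binomial with parameters $n$ and $1/2$. With $q=e^{-1/4K}$, the Jacobi triple product gives

$$
\gamma(\phi)\gamma(\phi+\pi)\propto\prod_{j\ge1}\big\{(1+q^{4j-2})^2-4q^{4j-2}\cos^2\phi\big\}.
$$

This is maximal exactly at $\pm\pi/2$. As $n\to\infty$, each half of the grid therefore concentrates at $\pm\pi/2$, with equal weights by evenness. The whole grid concentrates equally at $0$ and $\pi$.

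Convolving with the two end wires shows that the normalized $W_e$ converges uniformly, in probability, to a multiple of $V$. With $c_e=\min(W_e/V)$ and $\epsilon_e=\max R_e$, we obtain $\epsilon_e\to0$ in probability when first $M\to\infty$ and then $n\to\infty$.

It remains to prove uniform integrability. Distribute a twist $\phi$ along an end wire in portions $\phi/(sx_b)$. Jensen's inequality and reflection symmetry give $p(\phi)\ge p(0)e^{-\phi^2/2s}$. Also $p\le p(0)$, since $\hat p\ge0$. Convolution does not increase the ratio of maximum to minimum, so $\epsilon_e\le(\max V)\,e^{\pi^2/2s}$. This settles the bimodal case.

For Gaussian couplings put $y_b=\min(|J_b|^{-1},\sqrt M)$. Then $[y_b]\ge c\ln M$ and $[y_b^2]\le C\sqrt M$. The lower-tail inequality for nonnegative variables gives

$$
\Pr\Big(\sum_b y_b\le M[y_b]/2\Big)\le e^{-M[y_b]^2/(8[y_b^2])}\le e^{-c\sqrt M}.
$$

Outside this event $1/s$ is bounded. In all cases $1/s\le\beta M^{-2}\sum_b|J_b|$, which gives $[e^{2\pi^2/s}]\le M^C$. By Cauchy–Schwarz, $[e^{\pi^2/s}]$ stays bounded, and so $[\epsilon_e]\to0$.

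Finally, at fixed $n$ and $M$, the mean $[\epsilon_e]$ is continuous in $\beta$ by dominated convergence. ∎

From now on $K$ is a sufficiently large absolute constant and $\epsilon=e^{-2K}/2$. Edges, plaquettes, cubes and sup-norm distances refer to the hub lattice $(\mathbb Z/L\mathbb Z)^3$. Put $t=au$ and $\phi_e=\nabla\theta_e+t_\mu$ for an edge in direction $\mu$.

For small $\alpha$, integrating out the other spins leaves, up to a constant, the hub weight

$$
\sum_D R_D\prod_{e\notin D}V(\phi_e),\qquad 0\le R_D\le\epsilon_D,\qquad[\epsilon_D]\le e^{-2K|D|}. \tag{6}
$$

Here $D$ ranges over sets of edges, and $R_D$ factorizes over the connected components of $D$. For a component of diameter below $L/2$ the twist can be gauged away, so its factor is an even function of its own $\phi_e$ alone.

For $\alpha=0$, Eq. (6) follows directly from Lemma 1. For $\alpha>0$, assign each weak bond to a closed cube containing it. After extracting $e^{-\beta|J_b|}$ from each bond, the weak bonds of a cube contribute $1+f$, where $f\ge0$ and $[\sup f]\to0$ as $\alpha\to0$. Choose $\alpha_0$ so that $[\sup f]\le(\epsilon/3)^{12}$ on $[T_1,T_2]$.

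Expand in these $f$, and place all twelve edges of each selected cube in $D$. The interiors of the remaining links do not meet selected cubes. Apply Lemma 1 to those links, placing $e$ in $D$ when $R_e$ is chosen. Cubes that intersect share a hub, which gives the factorization. Each $D$ arises in at most $2^{|D|}$ ways. Since $W_e/c_e\le2+\epsilon_e$, each way has a supremum of mean at most $\epsilon^{|D|}$. This proves Eq. (6).

The expansion is local in the following sense, with isolated hubs counted as components of $D$. Given $D$ and the hub phases, an observable supported in some cubes averages to a function of the phases on the components meeting those cubes. Observables attached to disjoint sets of components are conditionally independent.

We next replace angles by real edge variables $\eta_e\equiv\phi_e\pmod\pi$. Let $\mathcal G$ be the space of gradients of real functions on the hubs, and put

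$$
\mathcal A_t=t+\mathcal G+\pi\mathbb Z^{\rm edges}.
$$

This is a discrete union of translates of $\mathcal G$, on each of which we use Lebesgue measure. The plaquette curl $d\eta$ equals $\pi q$, where the integer $q$ is the vorticity.

Let $\bar R_D$ be the average of $R_D$ over independent shifts of the hub phases by $0$ or $\pi$. It is a function of $\eta|_D$ modulo $\pi$. Define

$$
G_D(\eta)=\bar R_D\prod_{e\in D}e^{K\eta_e^2/2}\,\mathbf 1(|\eta_e|<\pi/2).
$$

Up to a factor independent of $t$,

$$
Z=\sum_D\int_{\mathcal A_t}e^{-K\|\eta\|^2/2}G_D(\eta)\,d\eta,\qquad 0\le G_D\le z_D:=\epsilon_De^{K\pi^2|D|/8}. \tag{7}
$$

In particular $[z_D]\le e^{-K|D|/2}$.

The *defect set* $X$ consists of the midpoints of the edges in $D$ and the center of each plaquette $p$ repeated $|q_p|$ times. Let $Z_X(t)$ be its contribution to Eq. (7). We write $G_X$ for $G_D$, and $\mathcal A_t(X)$ for the part of $\mathcal A_t$ with the prescribed $|q_p|$.

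Set $\ell_k=\exp(2^k\sqrt K)$, and let $k_*$ be the largest $k$ with $\ell_k^5\le L$. An $r$-component is a maximal subset connected by steps of length at most $r$. Starting from $X_0=X$, obtain $X_{k+1}$ by deleting every $\ell_k^5$-component of $X_k$ that has at most $3^k$ points. The deleted components are the *$k$-clusters*, and $\Gamma=X_{k_*}$ is the *residue*.

An *effective action* is a sum $U=\sum_QU_Q$ over a partition of the edges into *cells*. Each $U_Q$ is an even $C^2$ function on the edge fields that are *closed on $Q$*, meaning that their curl vanishes on every plaquette whose four edges lie in $Q$. We require

$$
\lambda_-K\|\xi\|^2\le U_Q''(\xi,\xi)\le\lambda_+K\|\xi\|^2. \tag{8}
$$

We use three standard facts.

- **Brascamp–Lieb inequalities [19].** Suppose $U''\ge\lambda>0$ on a Euclidean space. Under the measure proportional to $e^{-U}$, the variance of $g$ is at most $\lambda^{-1}$ times the mean of $|\nabla g|^2$. Integrating over a subspace leaves an action with Hessian at least $\lambda$ on its orthogonal complement.
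- **Hardy's inequality.** For finitely supported $v$ on $\mathbb Z^3$, $\sum_xv_x^2/(1+|x|)^2\le C\|\nabla v\|^2$.
- **Mean-value inequality.** If $v$ is discrete harmonic in a cube of radius $r$ about $x$, then $v_x^2\le Cr^{-3}\sum_{\rm cube}v^2$.

**Lemma 2.** *Suppose $Z_X(t)>0$. For each $k\le k_*$,*

$$
Z_X(t)=c_X\int_{\mathcal A_t(X_k)}e^{-U}G_{X_k}\,d\eta, \tag{9}
$$

*where $U$ is an effective action with $\lambda_\pm=1\pm(\frac12-2^{-k-1})$. Its cells have diameter at most $\ell_k^3$ and contain no plaquette of $X_k$. Both $U$ and $c_X$ depend only on the couplings and the clusters already removed. The identity holds with the same $U$ and $c_X$ at any twist, and also after deleting $\Gamma$ from both $X$ and $X_k$.*

*Proof.* For $k=0$, take single edges as cells and $U=K\|\eta\|^2/2$. For the induction step, fix a $k$-cluster $Y$ and write $m=3^k$ and $\ell=\ell_k$. All constants in this proof are independent of $K$ and $k$.

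*Step 1: integrating out the cluster.* Let $S$ be the set of hubs within distance $\ell^4$ of $Y$, and let $\mathcal N=\{\nabla v:\operatorname{supp}v\subset S\}$. Merge all cells having an edge that touches $S$ into one cell $Q_*$, and let $U_*$ be the sum of their actions.

The cell $Q_*$ lies within distance $2\ell^4$ of $Y$, and its diameter is at most $\ell^6=\ell_{k+1}^3\le L^{3/5}$. The rest of $X_k$ is farther than $\ell^5$ from $Y$. So $Q_*$ avoids all other defects of $X_k$ and the new cells of the other $k$-clusters, and these clusters can be treated one at a time.

The vorticity $q$ on $Y$ is a sum of closed dual loops of total length at most $m$. Spanning each loop within its bounding box gives an integer edge field $\sigma(q)$ with $d\sigma(q)=q$ and $\|\sigma(q)\|_1\le m^2$, supported within distance $m+1$ of $Y$. Choose $\sigma(-q)=-\sigma(q)$. For $\eta$ closed on $Q_*$, define

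$$
e^{-F(\eta)}=\sum_q\int_{\mathcal N}(G_Ye^{-U_*})(\eta+\pi\sigma(q)+\zeta)\,d\zeta, \tag{10}
$$

where $q$ ranges over the vorticities with the prescribed moduli. Then $F$ is even and invariant under $\mathcal N$. Put

$$
U_{Q_*}(\eta)=F(\eta)+\tfrac K2\|P_{\mathcal N}\eta\|^2,
$$

with $P_{\mathcal N}$ the orthogonal projection. No other factor in Eq. (9) is affected by $\sigma(q)$ or $\zeta$. Fubini's theorem thus gives Eq. (9) with $Y$ removed.

It remains to show that, on closed $\xi\perp\mathcal N$, the Hessian $F''$ satisfies Eq. (8) with $\lambda_\pm$ changed by at most $2^{-k-2}$.

*Step 2: a mixture of convex actions.* Let $D_Y$ be the set of defect edges in $Y$, and choose a root in each of its components. Write $\mathcal N=\mathcal N_0\oplus\mathcal N_1$. Here $\mathcal N_0$ consists of the fields vanishing on $D_Y$, and $\mathcal N_1$ consists of the gradients of functions supported on the endpoints of $D_Y$ and vanishing at the roots.

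Each component of $D_Y$ lies in a cube inside $S$. So every closed $\eta$ has a unique representative $\hat\eta\in\eta+\mathcal N_1$ that vanishes on $D_Y$, and $\|\hat\eta-\eta\|\le Cm^2\max_{D_Y}|\eta|$. Equation (10) becomes

$$
e^{-F(\eta)}=\int\nu(db)\,e^{-F_b(\eta)},\qquad e^{-F_b(\eta)}=\int_{\mathcal N_0}e^{-U_*(\hat\eta+b+\zeta)}d\zeta.
$$

Here $b\in\pi\sigma(q)+\mathcal N_1$, and the finite measure $\nu$ has density proportional to $G_Y(b)$. In particular, $\nu$ does not depend on $\eta$. On its support $|b_e|\le\pi/2$ for $e\in D_Y$. Summing along paths from the roots shows that $\|b\|\le Cm^3$. Also, $b$ is supported within distance $m+2$ of $Y$.

A closed $\xi\perp\mathcal N$ has neither curl nor divergence in $S$, so its Cartesian components are harmonic in the interior of $S$. The mean-value inequality gives

$$
|\xi_e|\le C\ell^{-6}\|\xi\|\quad\text{if }\operatorname{dist}(e,Y)\le\ell^{7/2},\qquad \|\hat\xi-\xi\|\le Cm^2\ell^{-6}\|\xi\|. \tag{11}
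$$

The Brascamp–Lieb inequality bounds $F_b''$ from below. For an upper bound, $F_b''(\xi,\xi)$ equals the mean of $U_*''(\hat\xi,\hat\xi)$ minus a variance. Since $\hat\xi-\xi\in\mathcal N$ is orthogonal to $\xi$,

$$
\lambda_-K\|\xi\|^2\le F_b''(\xi,\xi)\le\lambda_+K(1+Cm^4\ell^{-12})\|\xi\|^2. \tag{12}
$$

With $b$ distributed in proportion to $e^{-F_b}\nu$, we have

$$
F''(\xi,\xi)=\mathbb E_b\,F_b''(\xi,\xi)-\operatorname{Var}_b(F_b'\xi). \tag{13}
$$

*Step 3: comparing two states of the cluster.* Fix $b$ and $b'$. Parametrize $\mathcal N_0$ by the functions supported in $S$ and constant on each component of $D_Y$, with the $\ell^2$ inner product on hubs. Run the Langevin dynamics of the two integrals defining $F_b$ and $F_{b'}$ with the same noise. Uniform convexity makes these dynamics contractive, so there is a jointly stationary solution with finite second moments.

Let $v$ be the difference of the two functions, and put $y=\nabla v+b-b'$. The difference of the two values of $U_*'$ is $A(y,\cdot)$, where $A=\sum_QA_Q$ is the Hessian averaged along the segment between the configurations. Each $A_Q$ lies between $K/2$ and $2K$. Therefore

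$$
F_b'\xi-F_{b'}'\xi=\mathbb E\,A(y,\hat\xi). \tag{14}
$$

For a small absolute constant $c_0$, define

$$
r_x=\max\{\ell^3,\operatorname{dist}(x,Y)\},\qquad h_x=(r_x/\ell^3)^\delta,\qquad\delta=c_0/\sqrt m.
$$

Since $h=1$ near $Y$, the function $h^2v$ belongs to the same space as $v$. The noise cancels in $v$, so stationarity of $\sum_xh_x^2v_x^2$ gives

$$
\mathbb E\,A(y,\nabla(h^2v))=0. \tag{15}
$$

Apply Hardy's inequality about each of the at most $m$ points of $Y$. Evaluating $h$ on an edge at either endpoint, we get

$$
\|hv/r\|^2\le Cm\|\nabla(hv)\|^2\le Cm\big(\|h\nabla v\|^2+\delta^2\|hv/r\|^2\big).
$$

For small $c_0$, this yields $\|hv/r\|^2\le Cm\|h\nabla v\|^2$.

On an old cell $Q$, the function $r$ varies by at most a factor of two. Let $h_Q$ be one value of $h$ there. On $Q$,

$$
\nabla(h^2v)=h_Q^2\nabla v+\chi_Q,\qquad|\chi_Q|\le C\delta h_Q^2\big(|\nabla v|+|v|/r\big).
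$$

It follows that $\sum_Qh_Q^{-2}\|\chi_Q\|^2\le Cc_0^2\|h\nabla v\|^2$. Insert this in Eq. (15), recalling that $h=1$ on the support of $b-b'$. With $\Sigma=\mathbb E\|h\nabla v\|^2$, the result is

$$
c\,\Sigma\le Cc_0\Sigma+C\|b-b'\|\sqrt\Sigma.
$$

For small $c_0$ we conclude that $\mathbb E\|hy\|^2\le Cm^6$.

*Step 4: the variance is small.* At most $Cm\ell^{21/2}$ edges lie within distance $\ell^{7/2}$ of $Y$, and $h^2\ge c\ell^\delta$ on all other edges. Equation (11) then gives $\|\hat\xi/h\|^2\le Cm^4\ell^{-\delta}\|\xi\|^2$. By Eq. (14) and Cauchy–Schwarz,

$$
\operatorname{Var}_b(F_b'\xi)\le CK^2m^{10}\ell^{-\delta}\|\xi\|^2.
$$

By Eqs. (12) and (13), the constants $\lambda_\pm$ change by at most

$$
CK\,3^{10k}\exp\{-c_0(2/\sqrt3)^k\sqrt K\}.
$$

Because $2>\sqrt3$, this is below $2^{-k-2}$ for every $k\ge0$ once $K$ is large. ∎

All clusters have now been absorbed into an even action with $K/2\le U''\le2K$. Convexity lets us remove the residue and the twist together.

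*Proof of (b).* Represent each translate of $\mathcal G$ in $\mathcal A_t(\Gamma)$ by its element $\eta\perp\mathcal G$. Evenness and the Brascamp–Lieb inequality give

$$
\int_{\eta+\mathcal G}e^{-U}\le e^{-K\|\eta\|^2/4}\int_{\mathcal G}e^{-U}. \tag{16}
$$

Let $|t|_*$ be the Euclidean distance from $t$ to $(\pi/L)\mathbb Z^3$, and let $\bar\eta\in\mathbb R^3$ be the spatial mean of $\eta$. Then

$$
\|\eta\|^2\ge N|t|_*^2,\qquad\|\eta\|^2\ge N|\bar\eta|^2+\pi^2\|q\|^2/16.
$$

The first bound holds because every straight winding loop in direction $\mu$ has circulation in $Lt_\mu+\pi\mathbb Z$. The second follows from $\|d\eta\|\le4\|\eta-\bar\eta\|$.

Use each bound for half of the exponent in Eq. (16). At fixed $q$, the translates are labeled by $\bar\eta$, which runs over a shifted copy of $(\pi/L)\mathbb Z^3$. By Poisson summation, $\sum_{\bar\eta}e^{-KN|\bar\eta|^2/8}$ is largest at zero shift, where it is at most $1+e^{-L}$. Summing over the signs of $q$, and using $\pi^2/128>1/13$, we obtain from Lemma 2

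$$
Z_X(t)\le(1+e^{-L})\,z(\Gamma)\,e^{-KN|t|_*^2/8}\,Z_{X\setminus\Gamma}(0). \tag{17}
$$

Here $z(\Gamma)$ is $z_D$ for the edges of $\Gamma$, multiplied by $2e^{-K/13}$ for each plaquette point. Thus $[z(\Gamma)]\le e^{-K|\Gamma|/14}$.

Let $\Xi$ be the sum of $z(\Gamma)$ over all possible nonempty residues. The map $X\mapsto(\Gamma,X\setminus\Gamma)$ is injective, so

$$
\frac{Z(u)}{Z(0)}\le(1+e^{-L})(1+\Xi)\,e^{-KN|au|_*^2/8},\qquad\langle\mathbf 1(\Gamma\ne\emptyset)\rangle\le2\Xi. \tag{18}
$$

To estimate $\Xi$, consider an $\ell_{k_*-1}^5$-component of a residue, with $s$ points. For every $j<k_*$, each of its $\ell_j^5$-components has more than $3^j$ points, since later steps delete only unions of such components. Its minimal spanning tree therefore has fewer than $s3^{-j}$ edges longer than $\ell_j^5$. Hence

$$
\prod_{\text{tree edges}}(1+\text{length})\le(2\ell_0^5)^s\prod_{j\ge0}\ell_j^{\,5s3^{-j}}=(2\ell_0^{20})^s.
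$$

There are at most $4^s$ rooted tree shapes and $6N$ root positions, and $(1+|x|)^{-4}$ is summable in three dimensions. So the number of such components is at most $N(C\ell_0^{80})^s$, with $C$ absolute. For large $K$, we have $Ce^{80\sqrt K-K/14}\le1/(2e)$. Since $s>3^{k_*-1}\ge c(\ln L)^{\log_23}$,

$$
[\Xi]\le\exp\big(Ne^{-3^{k_*-1}}\big)-1\le e^{-(\ln L)^{3/2}} \tag{19}
$$

for large $L$. Outside a set of couplings of superpolynomially small probability, we thus have $\Xi\le\Omega^{-6}$ and $\sum_b|J_b|\le6\Omega$. We prove the three bounds in Eq. (2) under these conditions.

For the resistivity, take as trial function in Eq. (4) the value of $u_1$ rounded to the nearest multiple of $\pi/(aL)$. It can jump only when $u_1$ is within $\Delta$ of a midpoint between two multiples. There Eq. (18) gives $Z(u)\le2e^{-cL}Z(0)$. On the other hand, $Z(u)\ge cZ(0)$ for $|u|\le1/\Omega$. Hence $\rho_L\le C\Omega^4e^{-cL}$, which proves the first bound after decreasing $c$.

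For the stiffness, $\ln Z$ is even and its third derivative is $O(\Omega^3)$. Compare its Taylor expansion with Eq. (18) at $u=\Omega^{-3}e_1$. This gives $\Upsilon\ge KT/(4a)-O(\Omega^{-1})$.

For long-range order, condition on $X$ with empty residue. There are at most $CN\ell_k^{-15}$ clusters of level $k$, because they are separated by $\ell_k^5$. The fraction of hubs within distance $2\ell_k^4$ of a $k$-cluster is therefore at most

$$
C\,3^k\ell_k^{-3}. \tag{20}
$$

In particular, the sets $S$ together cover a fraction at most $Ce^{-3\sqrt K}$ of the hubs.

Let $x$ and $y$ lie outside all these sets. The observable $\cos2(\theta_x-\theta_y)$ is the cosine of twice the sum of $\eta$ along a path from $x$ to $y$. It is unchanged by every shift in Eq. (10), so its conditional mean can be computed with the weight $e^{-U}$ on $\mathcal A_0(\emptyset)$. By Eq. (16), the translates other than $\mathcal G$ have total probability at most $e^{-L}$.

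On $\mathcal G$, write $\eta=\nabla v$. The lattice Green function of the three-dimensional torus is uniformly bounded, so the Brascamp–Lieb inequality bounds the mean of $(v_x-v_y)^2$ by $C/K$. The last quantity in Eq. (2) is thus at least $1-C/K-o(1)$, with $C$ absolute. ∎

*Proof of (c).* Replacing $R_{D'}$ by $\prod_{e\in D'}V$ in Eq. (6) shows that a given connected set $D'$ is a component of $D$ with probability at most $z_{D'}$. After averaging over disorder, the component of a given hub has $s$ edges with probability at most $(Ce^{-K/2})^s$.

Choose cubes containing $i$ and $j$, and suppose no component meets both. Shift by $\pi$ the phases of all components meeting the first cube. This preserves the weight and reverses the conditional mean of $e^{i(\theta_i-\theta_j)}$. Such terms contribute zero, which proves the first part of Eq. (3).

For the chirality, Jensen's inequality and Eqs. (18) and (19) reduce the claim to a uniform bound conditional on $X$ with empty residue. Fix a large $k$. Call a site *regular* if it is farther than $2\ell_{k'}^4$ from every $k'$-cluster with $k'\ge k$. By Eq. (20), the fraction of irregular sites tends to zero as $k\to\infty$, uniformly in $L$ and $X$.

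Average $\kappa_i$ over the non-hub spins, over the $\pi$ shifts, and then through each integration (10). Every operation preserves oddness and the bound by one. For a regular site, a step $k'<k$ enlarges the radius of dependence by at most $\ell_{k'+1}^3$, and later steps have no effect. The result is an odd function $g_i$ of $\eta$ in a cube of radius $\ell_k^4/2$.

For regular sites farther apart than $2\ell_k^4$, all these averages factorize. Thus

$$
\langle\kappa_i\kappa_j\mid X\rangle=\langle g_ig_j\rangle_U+O(e^{-L}),
$$

where $\langle\cdot\rangle_U$ refers to the weight $e^{-U}$ on $\mathcal G$.

Smooth $g_i$ by setting $g_i^\tau(\eta)=\mathbb E\,g_i(\eta+\tau\nabla w)$, where $w$ consists of independent standard Gaussians on its cube. Since $U''\le2K$, translating the measure by $\zeta\in\mathcal G$ costs relative entropy at most $K\|\zeta\|^2$. By Pinsker's inequality, smoothing changes each of these correlations by at most $C_k\tau$.

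The functions $g_i^\tau$ are odd and $(C_k/\tau)$-Lipschitz, and their supports have bounded overlap. The Brascamp–Lieb inequality therefore bounds the operator norm of the matrix $\langle g_i^\tau g_j^\tau\rangle_U$ by $C_k/\tau^2$. The sum of its squared entries is at most $C_k\Omega/\tau^4$. Letting $L\to\infty$, then $\tau\to0$, and then $k\to\infty$ proves the second part of Eq. (3). ∎

The theorem bears on the interpretation of resistivity scaling. References [2,4] infer spin-glass order from the vanishing of $\rho_L$, while Ref. [1] associates it with chiral order. Parts (b) and (c) show that neither inference follows from dimension, interaction range and symmetry of the coupling distribution alone. This does not contradict the simulations at $\alpha=1$. It does mean that identifying a resistive transition with a glass transition requires independent static evidence. The Gaussian and bimodal models both display the phase found here, although we prove nothing about their universality classes or about temperatures below $T_1$.

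For π-junction superconductors, this phase is a charge-$4e$ condensate formed with equally likely 0 and π junctions and a purely sinusoidal microscopic current–phase relation. Terms with empty residue depend on $t$ only through $\mathcal A_t$, which has period $\pi/L$. The free-energy wells are therefore spaced by half a superconducting flux quantum and are degenerate up to $O(\Xi)$. By Eq. (18), the barriers between them are at least of order $L$.

In summary, we have proved that a three-dimensional nearest-neighbor XY spin glass with zero-mean couplings and periodically modulated variance has a finite-temperature resistive transition under driven MC dynamics. Its coherent phase has positive stiffness and breaks the rotation symmetry, while both glass order parameters vanish. The low-temperature behavior at uniform variance remains open.

**References**

1. C. Wengel and A. P. Young, Phys. Rev. B **56**, 5918 (1997).
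2. E. Granato, Phys. Rev. B **69**, 144203 (2004); cond-mat/0402264.
3. L. W. Lee and A. P. Young, Phys. Rev. Lett. **90**, 227203 (2003).
4. Q.-H. Chen, arXiv:0907.4220.
5. J. H. Pixley and A. P. Young, Phys. Rev. B **78**, 014419 (2008).
6. T. Obuchi and H. Kawamura, arXiv:1212.3804; see also Y. Terasawa and Y. Ozeki, arXiv:2503.06386.
7. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich and T. Spencer, ibid. **83**, 411 (1982).
8. P. Dario and C. Garban, Commun. Math. Phys. **406**, 101 (2025).
9. C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).
10. Y. R. Pei, arXiv:2609.38220.
11. R. G. Mints, Phys. Rev. B **57**, R3221 (1998); A. Buzdin and A. E. Koshelev, ibid. **67**, 220504 (2003).
12. B. Douçot and J. Vidal, Phys. Rev. Lett. **88**, 227005 (2002).
13. E. Berg, E. Fradkin, S. A. Kivelson and J. M. Tranquada, arXiv:0901.4826; D. F. Mross and T. Senthil, arXiv:1502.00002.
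14. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).
15. P. Gács, J. Stat. Phys. **103**, 45 (2001).
16. C. Cotar, J.-D. Deuschel and S. Müller, Commun. Math. Phys. **286**, 359 (2009).
17. T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997).
18. D. E. Amos, Math. Comp. **28**, 239 (1974).
19. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
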